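\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Og}{\Omega_{k_{geo}}}
\newcommand{\Od}{\Omega_{k_{dyn}}}
\newcommand{\og}{\omega_{geo}}
\newcommand{\od}{\omega_{dyn}}

\title{SHARP LIMITS ON GEOMETRICAL \& DYNAMICAL CURVATURE FOR A FREE DARK ENERGY HISTORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work we test whether the curvature entering cosmological distances equals the one entering the expansion rate, with a dark energy equation of state $w(z)$ that is a free function between two bounds. We derive the exact set of the two curvatures allowed by given BAO and CMB distances, and show that the dynamical curvature is bounded only if $w$ is kept away from $-1/3$. With published DESI DR2 and CMB measurements, all histories with $w\le-2/3$ at $z>0.93$ obey $-0.016<\Og<0.008$ and $-0.18<\Od<0.10$ (95\%, normalized to $H_0=68$ km/s/Mpc), whatever they do at lower redshift. Excluding $w<-1$ gives $-0.0055<\Og<0.0086$. We also find that, for such non-phantom dark energy, freeing both curvatures cannot raise $H_0$ above $69.6\pm1.0$ km/s/Mpc.
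\end{abstract}

\section{Introduction}

Inflation leads one to expect a universe very close to spatial flatness~\cite{Guth}. Curvature affects observations in two ways. A geometrical parameter $\Og$ converts radial distances into transverse ones, and a dynamical parameter $\Od=1-\sum\Omega_i$ contributes to the expansion rate. General relativity (GR) makes them equal, so measuring them separately tests the theory~\cite{Clarkson,ZB}.

Zolnierowski \& Blanchard~\cite{ZB}, ZB hereafter, did so with baryon acoustic oscillations (BAO), supernovae and the cosmic microwave background (CMB). For a constant equation of state $w$ they found $\Og=-0.025\pm0.03$ and $\Od=-0.45\pm0.6$, and they left the case of a more general dark energy as an open question. Yu~\cite{Yu} obtained $-0.0084\le\Og\le0.0066$ (95\%), again for constant $w$. Sakr \& Blanchard~\cite{SB}, SB hereafter, used the full Planck spectra and found a large degeneracy between $\Od$ and a constant $w$, together with a reduced Hubble tension. Shimon \& Rephaeli~\cite{SR} studied the same split with a cosmological constant.

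More general dark energy has been considered with a single curvature. Some analyses fit flexible functions~\cite{Wang,Okouma}. Others use low redshift geometry alone~\cite{Li,Turner} and give, for instance, $\Omega_k=0.06\pm0.08$~\cite{Li}. Knox~\cite{Knox} observed that the distance between a high redshift BAO measurement and the CMB measures curvature if dark energy is negligible in between. This idea, on which we build, was developed in Refs.~\cite{Witzemann,Weiner}; Weiner~\cite{Weiner} gives the sensitivity of that interval to curvature and to dark energy. Lewis \& Chamberlain~\cite{LC} derived necessary conditions on BAO distances from $w\ge-1$, at fixed curvature.

In the present work both curvatures are free, and dark energy is neither parametrized nor neglected. We give conditions that are necessary and sufficient, solve them for the two curvatures, and evaluate the result on current data. To our knowledge these are the first limits on the pair $(\Og,\Od)$ that hold for a free function $w(z)$. We end with the consequences for $H_0$.

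\section{Methods}

We assume a Robertson-Walker metric, conserved matter and radiation, and standard physics before decoupling. Let $x=1+z$, $h(x)=H/H_{100}$ with $H_{100}=100$ km/s/Mpc, $h_0=h(1)$, and $\omega=\Omega h_0^2$ for each density parameter. Lengths are in units of the drag horizon $r_d$, and $L=c/(H_{100}r_d)$. The expansion rate is
\begin{equation}
h^2=x^2\,[\,b(x)+y(x)\,],\qquad y(x)=\od+f(x). \label{eq:H}
\end{equation}
Here $x^2b$ is the density of matter and radiation, known from the CMB, with $b$ positive and increasing. The dark energy density is $x^2f\ge0$. A radial BAO measurement $D_H=L/h$ at $x_i$ therefore gives $y_i=y(x_i)$.

The transverse comoving distance $D$ depends on the radial distance $\chi=L\int dx/h$ through $dD/d\chi=(1+\og D^2/L^2)^{1/2}$. If space is closed, we assume that the last scattering surface lies on our side of the equator. Between two redshifts we then have
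\begin{equation}
\Delta_{ij}(\og)\equiv\int_{D_i}^{D_j}\frac{dD}{\sqrt{1+\og D^2/L^2}}
=L\int_{x_i}^{x_j}\frac{d\ln x}{\sqrt{b+y}}\equiv I_{ij}[y]. \label{eq:main}
\end{equation}
The function $\Delta_{ij}$ is strictly decreasing. The functional $I_{ij}$ is convex, and decreases when $y$ is raised. Limits on $y$ thus become limits on $\og$.

Conservation of dark energy reads $d\ln f/d\ln x=1+3w$. Suppose that $w_-\le w\le w_+$, and put $p=-(1+3w_+)$ and $q=-(1+3w_-)$, with $p<q\le\infty$. Integration gives
\begin{equation}
f(x)\,(x/x')^q\le f(x')\le f(x)\,(x/x')^p\qquad(x<x'). \label{eq:class}
\end{equation}
We call $\mathcal C(p,q)$ the set of all $f\ge0$ obeying Eq.~\ref{eq:class} above the lowest redshift used, $x_1>1$. Below $x_1$ we only require $h>0$. The case $q=\infty$ allows any phantom behavior, including the jumps obtained as $w\to-\infty$. The constant $w$ history through the point $(x_i,y_i)$, with $s=-(1+3w)$ and $\od=\kappa$, is
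\begin{equation}
Y_i(\kappa,s)=\kappa+(y_i-\kappa)(x_i/x)^s .
\end{equation}
We set $Y_i(\kappa,\infty)$ equal to $\kappa$ for $x>x_i$ and to $+\infty$ for $x<x_i$.

\begin{theorem}
Let $y_i$ and $D_i$ be given at $x_1<\dots<x_N$, and let $D_{N+1}=D_d$ be given at decoupling, $x_{N+1}=x_d$, with $0<D_1<\dots<D_d$. For $\kappa>-b(x_1)$ define on each interval $(x_i,x_{i+1})$
\begin{equation}
y^+=\min\{Y_i(\kappa,p),\,Y_{i+1}(\kappa,q)\},\qquad
y^-=\max\{Y_i(\kappa,q),\,Y_{i+1}(\kappa,p)\}, \label{eq:env}
\end{equation}
omitting $Y_{N+1}$ on the last one. A history in $\mathcal C(p,q)$ reproduces the data with curvatures $\od=\kappa$ and $\og$ if and only if
\begin{itemize}
\item[(i)] the numbers $f_i=y_i-\kappa$ are non-negative and consecutive ones obey Eq.~\ref{eq:class};
\item[(ii)] $I_{i,i+1}[y^+]\le\Delta_{i,i+1}(\og)\le I_{i,i+1}[y^-]$ for $i=1,\dots,N$.
\end{itemize}
\end{theorem}

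\begin{proof}
Condition (i) is clearly necessary. Applying Eq.~\ref{eq:class} to the pairs $(x_i,x)$ and $(x,x_{i+1})$ gives $y^-\le y\le y^+$, and Eq.~\ref{eq:main} then gives (ii).

Conversely, Eq.~\ref{eq:class} says that $x^pf$ is non-increasing and, for finite $q$, that $x^qf$ is non-decreasing. These properties survive minima, maxima, positive linear combinations, and the joining of two pieces at a common value. For finite $q$, condition (i) makes both $y^\pm-\kappa$ equal to $f_i$ at $x_i$ and, if $i<N$, to $f_{i+1}$ at $x_{i+1}$. For $q=\infty$ they join these values through downward jumps, which are allowed. Hence $y_\lambda=\lambda y^++(1-\lambda)y^-$ is admissible and has the prescribed end values for every $\lambda\in[0,1]$.

Since $b+y_\lambda\ge b(x_1)+\kappa>0$, the integral $I_{i,i+1}[y_\lambda]$ is continuous in $\lambda$. By (ii) it equals $\Delta_{i,i+1}(\og)$ for some $\lambda_i$. Join these pieces, and below $x_1$ take any positive $h$ that gives the distance $D_1$.
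\end{proof}

The envelopes in Eq.~\ref{eq:env} are the extremal Lipschitz extensions~\cite{McShane} of $\ln f$ as a function of $\ln x$. The theorem replaces a search over functions by finitely many inequalities. With two BAO redshifts they can be solved. Assume $y_1>y_2$, as observed, and define
\begin{equation}
k(s)=y_2-\frac{y_1-y_2}{(x_2/x_1)^s-1},\qquad k(\infty)=y_2. \label{eq:k}
\end{equation}
This is the value of $\od$ for which a constant $w$ fits both points. It describes the degeneracy seen by ZB and SB, and tends to $-\infty$ as $w\to-1/3$ from below.

\begin{theorem}
Let $p>0$, that is $w_+<-1/3$. Every history in $\mathcal C(p,q)$ obeys
\begin{equation}
k(p)\le\od\le k(q). \label{eq:dyn}
\end{equation}
If $k(p)>-b(x_1)$, it also obeys
\begin{equation}
I_{2d}\big[Y_2(k(q),p)\big]\le\Delta_{2d}(\og)\le I_{2d}\big[Y_2(k(p),q)\big]. \label{eq:geo}
\end{equation}
Each of the four limits is reached by a history in the class passing through $y_1$ and $y_2$.
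\end{theorem}

\begin{proof}
With $r=x_2/x_1$, Eq.~\ref{eq:class} at the two points reads
\[
(r^p-1)(y_2-\od)\le y_1-y_2\le(r^q-1)(y_2-\od),
\]
the second inequality being replaced by $\od\le y_2$ if $q=\infty$. This is Eq.~\ref{eq:dyn}. For $x>x_2$ we have $Y_2(\od,q)\le y\le Y_2(\od,p)$. Both sides increase with $\od$, because $(x_2/x)^s<1$. Inserting Eq.~\ref{eq:dyn} gives Eq.~\ref{eq:geo}.

The two lower limits on the curvatures are reached by $w=w_+$ on $(x_1,x_2)$ followed by $w=w_-$ beyond $x_2$. The two upper limits are reached by the opposite order.
\end{proof}

These extremal histories can be continued to $z=0$ with the measured $D_2$ whenever $I_{12}<\chi(x_2)$, which holds by a factor of two for the data below. No argument based on $y_1,y_2,D_2,D_d$ can then improve Theorem~2. We next consider what remains when $w$ may approach $-1/3$.

\begin{theorem}
(a) If $p\le0\le q$, no set of distances and expansion rates bounds $\od$ from below.

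(b) If $w\le-1/3$ for $x>x_2$, then $\Delta_{2d}(\og)\ge I_{2d}[y_2]$, whatever the value of $\od$. Under this assumption alone $I_{2d}[y]$ has no upper limit.

(c) Suppose that $f$ is convex in $\ln x$ for $x\ge x_1$. For a differentiable $w$ this means $dw/d\ln a\le(1+3w)^2/3$, where $a=1/x$. Then, whatever the value of $\od$,
\begin{equation}
\Delta_{2d}(\og)\le I_{2d}[y_2-\beta t],\qquad t=\ln\frac{x}{x_2},\quad \beta=\frac{y_1-y_2}{\ln(x_2/x_1)}, \label{eq:convex}
\end{equation}
provided that $b+y_2-\beta t>0$. The inequalities in (b) and (c) are sharp.
\end{theorem}

\begin{proof}
(a) Positive constants belong to $\mathcal C(p,q)$. Replacing $(\od,f)$ by $(\od-\lambda,f+\lambda)$ with $\lambda>0$ therefore stays in the class and leaves $h$ unchanged.

(b) The function $y$ is non-increasing, so $y\le y_2$ beyond $x_2$, with equality for constant $y$. Now fix $x_3\in(x_2,x_d)$ and a small $\epsilon>0$. Take $y=\epsilon-b(x)$ on $(x_2,x_3]$ and $y=\od=\epsilon-b(x_3)$ beyond. This history is admissible, and $I_{2d}\ge L\ln(x_3/x_2)/\sqrt\epsilon$ is as large as we please.

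(c) We have $d^2f/d(\ln x)^2=f\,[(1+3w)^2-3\,dw/d\ln a]$, which gives the stated criterion. A convex function lies above the prolongation of any of its chords, so $y\ge y_2-\beta t$ for $t>0$. The prolonged chord is itself admissible, with $\od$ equal to its value at $x_d$.
\end{proof}

Part (a) is the known degeneracy with a $w=-1/3$ fluid~\cite{ZB,Kunz}; together with Theorem~2 it locates the threshold exactly. Every constant $w$ satisfies the hypothesis of (c), and also that of (b), since $y_1>y_2$ forces $w<-1/3$. The geometrical curvature therefore stays bounded along the whole degeneracy of ZB and SB, even where $\od$ diverges.

To evaluate the integrals we take $b=\omega_mx+\omega_rx^2$. For constant $y$, with $Q(a)=\omega_r+\omega_ma+ya^2$,
\begin{equation}
J(y)\equiv I_{2d}[y]=L\int_{a_d}^{a_2}\frac{da}{\sqrt{Q}}
=\frac{2L}{\sqrt y}\,{\rm artanh}\,\frac{\sqrt y\,(a_2-a_d)}{\sqrt{Q(a_2)}+\sqrt{Q(a_d)}}, \label{eq:J}
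\end{equation}
continued analytically to $y\le0$. For the other histories we expand in $y/b$. With $M=\omega_mx_2$,
\begin{equation}
I_{2d}[y]\simeq J(0)-\frac{L}{2M^{3/2}}\int_0^\infty y\,e^{-3t/2}dt+\frac{3L}{8M^{5/2}}\int_0^\infty y^2e^{-5t/2}dt, \label{eq:exp}
\end{equation}
where all integrals are elementary. We use this only where $|y|/b<0.07$, so the cubic remainder is below $0.008$. Dropping radiation and the cut at $x_d$ from the two corrections costs about $0.01$ at most. Both errors are negligible against the statistical ones, which exceed $0.3$.

\section{Results}

All numbers below follow from inserting published measurements into the preceding formulas; no likelihood is sampled. From DESI DR2~\cite{DESI2} we take the most precise galaxy bin, with errors rounded up, and the Lyman-$\alpha$ measurement including its Alcock-Paczy\'nski information~\cite{DESI4} (as listed in Ref.~\cite{DeFelice}):
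\begin{align*}
x_1&=1.934: & D_H&=17.641\pm0.20, & D_1&=21.58\pm0.16, & \text{correlation}&\ -0.4,\\
x_2&=3.330: & D_H&=8.600\pm0.066, & D_2&=39.32\pm0.33, & \text{correlation}&\ +0.225.
\end{align*}
As usual we treat these as values at the effective redshifts.

For the CMB we use $\omega_b=0.02223\pm0.00015$ and $\omega_c=0.1192\pm0.0013$, which were obtained independently of late time physics~\cite{Lemos}, and one neutrino of 0.06 eV. Scaling the Planck drag horizon~\cite{Planck} as $\omega_b^{-0.13}(\omega_b+\omega_c)^{-0.23}$~\cite{DESI2} gives $r_d=147.43$ Mpc and $L=20.3345$. The matter density enters only through $\omega_mr_d^2$, whose error is at most 0.62\% for any correlation between $\omega_b$ and $\omega_c$. We thus fix $r_d$ and use $\omega_m=0.1421\pm0.0009$. At $x_d=1061$ we take $D_d=94.30\pm0.06$, doubling the error of Ref.~\cite{Weiner} because it rests on a different CMB combination. We neglect the effect of $y$ on this calibration. At $x_d$, $|y|/b$ is 0.3\% for the extremal history of Eq.~\ref{eq:convex} and about 0.02\% or less for the others.

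We set $\omega_r=4.18\times10^{-5}$, which counts the massive neutrino both as matter and as radiation. Its energy lies between the larger of its mass and momentum and their sum. Hence $b$ is overestimated by at most $\min(6.4\times10^{-4}x,\,5.7\times10^{-6}x^2)$. Correcting for this lengthens $I$ by less than $0.04$, and we add $0.04$ to every upper limit on $I$.

These inputs give
\begin{gather*}
y_1=0.0803\pm0.0082,\qquad y_2=0.0305\pm0.0083,\qquad \beta=0.0915,\\
k(1)=-0.0384\pm0.0221,\qquad k(2)=0.0052\pm0.0129,\qquad J(0)=55.356,
\end{gather*}
with $y_1>y_2$ at $4.4\sigma$. The values $s=1$ and $s=2$ correspond to $w=-2/3$ and $w=-1$. The coefficients in Eq.~\ref{eq:exp} are $31.2$ and $49.5$, and
\begin{align}
\Delta_{2d}&=54.98-313.5\,\og+3230\,\og^2-4.2\times10^4\,\og^3+\dots, \label{eq:D2}\\
\Delta_{1d}&=72.72-334.0\,\og+3270\,\og^2-4.2\times10^4\,\og^3+\dots \label{eq:D1}
\end{align}
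Since $J'(0)=-20.7$, the interval is fifteen times less sensitive to $\od$ than to $\og$. This ratio, also noted in Ref.~\cite{Weiner}, matches the order of magnitude found by SB. Rows a to f of Table~\ref{tab:I} give the bounding integrals of Theorems~2 and~3. Row c is for GR, where $f\ge0$ alone implies $\Delta_{2d}(\omega_k)\le J(\omega_k)\simeq J(0)-20.7\,\omega_k$.

\begin{table}[t]
\centering
\caption{Bounding integrals, with the neutrino allowance included in the upper limits. The three middle columns give the shift of $I-\Delta$ when one input rises by $1\sigma$. The total $\sigma$ also includes the BAO transverse distance ($+0.33$ in rows a--f, $+0.16$ in rows g--h), $D_d$ ($-0.06$), and the BAO correlations.}
\label{tab:I}
\medskip
\begin{tabular}{cllccccc}
\hline
 & limit on $I$ & history & $I$ & $D_H(x_1)$ & $D_H(x_2)$ & $\omega_m$ & $\sigma$\\
\hline
a & lower, $I_{2d}$ & $y_2$ & 54.74 & 0 & 0.15 & $-0.11$ & 0.41\\
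b & lower, $I_{2d}$ & $Y_2(k(2),1)$ & 54.94 & $-0.03$ & 0.19 & $-0.10$ & 0.43\\
c & upper, $I_{2d}$ & $\omega_k$ & $55.40-20.7\,\omega_k$ & 0 & 0 & $-0.17$ & 0.38\\
d & upper, $I_{2d}$ & $Y_2(k(1),2)$ & 55.59 & $-0.14$ & 0.29 & $-0.09$ & 0.52\\
e & upper, $I_{2d}$ & $y_2-\beta t$ & 56.06 & $-0.22$ & 0.37 & $-0.08$ & 0.60\\
f & upper, $I_{2d}$ & $k(1)$ & 56.22 & $-0.25$ & 0.41 & $-0.07$ & 0.64\\
g & lower, $I_{1d}$ & see text & 72.09 & 0.05 & 0.27 & $-0.10$ & 0.33\\
h & upper, $I_{1d}$ & see text & 72.74 & $-0.05$ & 0.37 & $-0.09$ & 0.43\\
\hline
\end{tabular}
\end{table}

When $-1\le w\le-2/3$, the envelopes between $x_1$ and $x_2$ are narrow, and it pays to start from the more precise distance $D_1$. Let $\kappa=\od\in[k(1),k(2)]$. Each $Y_i$ is affine in $\kappa$, so an integral $I$ built from such pieces is convex in $\kappa$. Below $x_2$ we evaluate the pieces with Simpson's rule in $\ln x$.
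\begin{itemize}
\item By Eq.~\ref{eq:env}, $y\ge Y_2(\kappa,1)$ below $x_2$ and $y\ge Y_2(\kappa,2)$ above. The resulting $I_{1d}$ is largest at an end point. It equals $17.15+55.55$ at $k(1)$ and $17.49+55.03$ at $k(2)$. The former gives row h.
\item Likewise $y\le Y_1(\kappa,1)$ on $(x_1,2.3)$, $y\le Y_2(\kappa,2)$ on $(2.3,x_2)$, and $y\le Y_2(\kappa,1)$ above. At $k(2)$ the three pieces give $dI_{1d}/d\kappa=-0.6+6.8-8.1<0$. By convexity the minimum lies there, and equals $5.76+11.39+54.94$. This is row g.
\end{itemize}

We move each limit outward by $1.96\sigma$ and solve Eq.~\ref{eq:D2} or~\ref{eq:D1} for $\og$. The true history satisfies the inequalities exactly for the true values of the observables. To first order in the Gaussian errors, each end therefore fails with probability at most 2.5\%. The intervals in Table~\ref{tab:res} thus have at least 95\% coverage for every history in the class, with no prior on $w(z)$.

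\begin{table}[t]
\centering
\caption{95\% limits. The conditions on $w$ apply at $z>0.934$, and only at $z>2.33$ in the last line. The measured quantities are the $\omega$'s, which we quote as $\Omega=\omega/0.68^2$.}
\label{tab:res}
\medskip
\begin{tabular}{lccc}
\hline
dark energy & rows & $10^3\,\Og$ & $\Od$\\
\hline
$w\le-2/3$ & f, a & $[-15.9,\ 7.5]$ & $[-0.18,\ 0.10]$\\
$w\le-1/3$, $f$ convex in $\ln x$ & e, a & $[-14.5,\ 7.5]$ & $<0.10$\\
$-1\le w\le-2/3$, from $D_2$ & d, b & $[-10.7,\ 6.3]$ & $[-0.18,\ 0.07]$\\
$-1\le w\le-2/3$, from $D_1$ & h, g & $[-5.5,\ 8.6]$ & $[-0.18,\ 0.07]$\\
GR, $w\le-1/3$ & c, a & $[-8.2,\ 7.5]$ & $=\Og$\\
\hline
\end{tabular}
\end{table}

All lines are compatible with $\Og=\Od=0$. The first two contain the evolving dark energy preferred by DESI~\cite{DESI2}, $w_0\simeq-0.75$ and $w_a\simeq-0.86$. The second also contains every constant $w$ model with $y_1>y_2$, and its interval for $\Og$ is five times narrower than that of ZB.

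The fourth line, of width $0.014$, is slightly narrower than Yu's constant $w$ interval, of width $0.015$, although $w(z)$ is now a free function within its band. The first two lines are about 1.5 times wider than Yu's, since they cover the least favorable history of much larger classes. Newer data account for part of these gains, and the finite range of $\Od$ requires $w_+<-1/3$, as Theorem~3 shows it must. The last line is about twenty times tighter than the purely geometrical value of Ref.~\cite{Li}, at the price of the CMB calibration and of $w\le-1/3$ at $z>2.33$. Parametric fits within GR remain tighter still.

Finally we turn to the Hubble constant. Suppose that $w\le-2/3$ at $z>0.934$ and that $w\ge-1$ at $z<0.295$. In the latter range the dark energy density does not decrease with $z$, so Eq.~\ref{eq:dyn} gives
\begin{equation}
h^2(x)\ge\underline h^2(x)\equiv h_0^2+\omega_m(x^3-1)+k(1)\,(x^2-1).
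\end{equation}
At $z=0.295$, Table~\ref{tab:res} implies $D<(1+10^{-4})\chi$. Neglecting this factor, the isotropic BAO distance obeys
\begin{equation}
D_V^3=zD^2D_H\le\frac{zL^3}{\underline h(1+z)}\left(\int_1^{1+z}\frac{dx}{\underline h}\right)^2 .
\end{equation}
The right side decreases with $h_0$. At $h_0=0.696$, the values of $1/\underline h$ at the two ends and the midpoint are $1.4368$, $1.2650$ and $1.3547$. Simpson's rule then gives $D_V\le7.94$, against the measured $7.942\pm0.076$~\cite{DESI2}. Hence
\begin{equation}
H_0\le69.6\pm1.0\ \text{km/s/Mpc},
\end{equation}
where $D_V$ contributes $0.78$ to the error, the two radial distances $0.65$, and $\omega_m$ $0.10$. This ceiling is only $1.2$ km/s/Mpc above the one for $\od=0$, and lies $2.4\sigma$ below the local value $73.04\pm1.04$~\cite{Riess}. It extends to two free curvatures the conclusion of Ref.~\cite{LC} that non-phantom dark energy does not remove the tension. To go beyond it, the mechanism considered by SB needs $w<-1$ at $z<0.295$ or $w>-2/3$ at $z>0.934$.

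\section{Conclusions}

We have extended the comparison of geometrical and dynamical curvature from a constant $w$ to a free dark energy history, and characterized exactly the pairs of curvatures that BAO and CMB distances allow. This answers the question left open by ZB for histories confined to a band. The test of GR survives when $w$ is bounded away from $-1/3$, and otherwise only its upper limits remain in general. The geometrical curvature is much more robust than the dynamical one, and stays bounded along the entire constant $w$ degeneracy.

Current data agree with GR and flatness. For $w\le-2/3$ at $z>0.93$ they confine $\Og$ to an interval of width $0.023$ and $\Od$ to one of width $0.28$. These limits concern the background only, and assume a standard early universe, conserved matter, minimal neutrino mass and a non-negative dark energy density. Because Theorem~2 is sharp, the part of these widths that is not due to measurement error can be reduced only by further observables, such as BAO at other redshifts. Theorem~1 applies to those without change.

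\end{document}
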